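\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Free}{\mathcal F}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}

\begin{document}

\title[The Daugavet property in biduals of free spaces]{A characterisation of the Daugavet property in biduals of Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

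\begin{abstract}
We give a metric description of the complete metric spaces $M$ for which the bidual of the Lipschitz-free space $\Free(M)$ has the Daugavet property. For these spaces every iterated dual of $\Free(M)$ has the Daugavet property. For all the others the unit ball of $\Free(M)^{**}$ has a strongly exposed point. The first case occurs for every closed convex set which is not contained in a line. In particular $\Lip([0,1]^2)^*$ has the Daugavet property, which settles the problem of whether a bidual Banach space can have this property.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Daugavet property} when
\[\|I+T\|=1+\|T\|\]
for all operators $T$ of rank one on $X$. The property passes from $X^*$ to $X$, and it forces all slices of the unit ball to have diameter two (see \cite{kssw,wer}). It is easily lost on passing to the dual: $C[0,1]$, $L_1[0,1]$ and $L_\infty[0,1]$ have it, while $C[0,1]^*$ and $L_\infty[0,1]^*$ do not. Whether any bidual space has the Daugavet property was asked in \cite[Section~6]{wer}, and the problem is still recorded as open in \cite{dkp}.

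Ivakhno, Kadets and Werner \cite{ikw} showed that $\Lip(M)$ has the Daugavet property if $M$ is a length space. Garc\'ia-Lirola, Proch\'azka and Rueda Zoca \cite{gpr} proved that, for complete $M$, being a length space is equivalent to the Daugavet property of $\Lip(M)$ and also to that of its predual $\Free(M)$. Avil\'es and Mart\'inez-Cervantes \cite{am} added a further equivalent condition, and Medina and Rueda Zoca \cite{mr} extended the result of \cite{ikw} to vector-valued functions. These theorems stop at the first dual of $\Free(M)$. Langemets and Rueda Zoca \cite{lr} proved that $\Free(M)^{**}$ is octahedral when $M$ is unbounded or not uniformly discrete, but this is much weaker than the Daugavet property, as $M=[0,1]$ shows.

Our main result (Theorem~\ref{main}) extends the characterisation of \cite{gpr} to all the duals of $\Free(M)$. We introduce a class of length spaces, the \emph{detour spaces}, and prove that $\Free(M)^{**}$ has the Daugavet property if and only if $M$ is a detour space. In that case all the higher duals have it too. Convex sets and complete Riemannian manifolds of dimension at least two are detour spaces, so the problem above has a positive answer, already for $\Free([0,1]^2)$. No compactness or separability is assumed.

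In Section~\ref{sec:metric} we define detour spaces and give a criterion for recognising them. Section~\ref{sec:daugavet} contains the main theorem and the proof that the metric condition is sufficient. In Section~\ref{sec:exposed} we prove its necessity by producing a strongly exposed point in the bidual ball. Section~\ref{sec:remarks} collects consequences and questions.

\medskip
\textbf{Notation:} Banach spaces are real, and $B_X$, $S_X$ are the closed unit ball and the unit sphere of $X$. The mean of an $n$-tuple $a=(a_i)$ is $\bar a=\frac1n\sum_i a_i$. We write $\med$ for the median of three numbers and $|T|$ for Lebesgue measure.

Throughout, $M$ is a complete metric space with a base point $0$ and at least one other point, and $B(x,r)$ is a closed ball. The space $\Lip(M)$ of real Lipschitz functions vanishing at $0$ is normed by the Lipschitz constant $\|\cdot\|_L$. Its predual $\Free(M)$ is the closed span of the evaluations $\delta_x$, and $B_{\Free(M)}$ is the closed convex hull of the \emph{molecules} $m_{xy}=(\delta_y-\delta_x)/d(x,y)$.

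A \emph{curve} is a rectifiable path $\gamma\colon[0,\ell(\gamma)]\to M$ parametrised by arc length. We put $\ell(\gamma,O)=|\gamma^{-1}(O)|$ and $f_\gamma=f\circ\gamma$. The \emph{excess} of a curve from $x$ to $y$ is $e(\gamma)=\ell(\gamma)-d(x,y)$. If $\gamma$ is cut into pieces, their excesses add up to at most $e(\gamma)$. We call $M$ a \emph{length space} if any two points are joined by curves of arbitrarily small excess. By completeness this amounts to the existence of approximate midpoints \cite{bbi}. Let
\[\lip f(z)=\inf_{r>0}\|f|_{B(z,r)}\|_L .\]
In a length space $\|f\|_L=\sup_z\lip f(z)$, and $f$ is $L$-Lipschitz on $B(z,r)$ as soon as $\lip f\le L$ on $B(z,3r)$.

We end by recalling the known characterisation.

\begin{theorem}[\cite{ikw,gpr,am}]\label{known}
The following are equivalent: $M$ is a length space; $\Lip(M)$ has the Daugavet property; $\Free(M)$ has the Daugavet property; $B_{\Free(M)}$ has no strongly exposed point.
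\end{theorem}

\section{Length spaces and detour spaces}\label{sec:metric}

\begin{definition}\label{def}
An open set $O\subset M$ is \emph{$(\delta,\eta)$-hidden} if
\[\delta\,\ell(\beta,O)\le e(\beta)+\eta\qquad\text{for every curve }\beta .\]
We call $M$ a \emph{detour space} if for every $\eps>0$ there is $\delta\in(0,1)$ with the following property. For all $x\ne y$ and $\eta>0$ there are a $(\delta,\eta)$-hidden open set $O$ and a curve $\sigma$ from $x$ to $y$ such that
\[\ell(\sigma)\le(1+\eps)d(x,y)\quad\text{and}\quad\ell(\sigma,M\setminus O)\le\eps\, d(x,y).\]
\end{definition}

Thus $O$ carries most of an almost shortest route from $x$ to $y$, and yet multiplying lengths inside $O$ by $1-\delta$ decreases no distance by more than $\eta$. The model is a thin neighbourhood of a fine zigzag in the plane. Clearly every detour space is a length space.

We need some elementary tools. Given a curve $\gamma$ from $x$ to $y$ and a $1$-Lipschitz function $u$, call $t>0$ a \emph{record time} of $u$ if $u_\gamma(s)<u_\gamma(t)$ for all $s<t$. The set $T$ of record times is Borel, and $u_\gamma$ and $\gamma$ are injective on it. Since $u_\gamma(T)$ contains the interval $(u(x),u(y)]$,
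\begin{equation}\label{record}
|T|\ge\int_Tu_\gamma'\ge u(y)-u(x).
\end{equation}

\begin{lemma}\label{pieces}
Let $\gamma$ be a curve, $T\subset[0,\ell(\gamma)]$ measurable, $F\colon M\to\R^N$ Lipschitz and $\theta>0$. There are finitely many disjoint compact sets $K_l\subset T$, covering $T$ up to measure $\theta$, and points $t_l\in K_l$ such that, for $s,t\in K_l$,
\[|F_\gamma(t)-F_\gamma(s)-(t-s)F_\gamma'(t_l)|\le\theta|t-s|,\quad d(\gamma(s),\gamma(t))\ge(1-\theta)|t-s|.\]
\end{lemma}

\begin{proof}
For almost every $s$ the derivative $F_\gamma'(s)$ exists and $d(\gamma(s),\gamma(t))/|t-s|\to1$ as $t\to s$ \cite[Section~2.7]{bbi}. By the theorems of Egorov and Lusin, both limits are uniform and $F'_\gamma$ is continuous on a compact subset of $T$ of almost full measure. Cut this set into short pieces and shrink them slightly.
\end{proof}

\begin{lemma}\label{patch}
Let $M$ be a length space, $f$ an $L$-Lipschitz function, $C_1,\dots,C_p$ disjoint compact subsets of an open set $V$, and $\zeta>0$. The following holds for all small enough $\omega>0$. If $f_1,\dots,f_p$ are $L$-Lipschitz and $|f_l-f|<\omega$ on $C_l$, then there is an $(L+\zeta)$-Lipschitz function $\tilde f$ such that $|\tilde f-f|\le\omega$, $\tilde f=f$ outside $V$, and $\tilde f=f_l$ on a neighbourhood of $C_l$.
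\end{lemma}

\begin{proof}
For small $\omega$ the supports of the functions $w_l=(\omega-\zeta\dist(\cdot,C_l))_+$ lie in $V$, at positive distances from each other. Put $\tilde f=\med(f-w_l,f_l,f+w_l)$ on the support of $w_l$, and $\tilde f=f$ elsewhere. Then $\lip\tilde f\le L+\zeta$ everywhere.
\end{proof}

The next criterion will serve both for the examples and in Section~\ref{sec:exposed}.

\begin{proposition}\label{criterion}
Let $M$ be a length space. Suppose that for every $\eps>0$ there is $\delta\in(0,1)$ such that, for all $x\neq y$ and $\zeta\in(0,1)$, there are disjoint compact sets $C_1,\dots,C_p$ and $1$-Lipschitz functions $f_1,\dots,f_p$ satisfying:
\begin{enumerate}[(a)]
\item $|f_l(a)-f_l(b)|\ge(1-\zeta)d(a,b)$ for $a,b\in C_l$.
\item For every $\xi>0$ there is a curve $\sigma$ from $x$ to $y$, of length at most $(1+\eps)d(x,y)$, such that for each $t$ outside a set of measure $\eps\, d(x,y)$ there is $l$ with $\dist(\sigma(t),C_l)<\xi$ and $|(f_l\circ\sigma)'(t)|\le1-\delta$.
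\end{enumerate}
Then $M$ is a detour space.
\end{proposition}

\begin{proof}
Fix $\eps$, $x$, $y$ and $\eta$; we will specify $\zeta$ and $\xi$ at the end. Let $\rho>0$ be smaller than the distances between the sets $C_l$, and let $\xi<\rho/4$. Let $T_l$ consist of the record times of $d(x,\cdot)$ on $\sigma$ at which the two inequalities in (b) hold for $l$. By \eqref{record}, $\sum_l|T_l|\ge(1-\eps)d(x,y)$. Lemma~\ref{pieces} gives finitely many disjoint compact subsets of each $T_l$, on whose images $f_l$ is $(1-\delta/2)$-Lipschitz, and whose total measure is at least $(1-2\eps)d(x,y)$. These images are disjoint.

Extend $f_l$ from each image with constant $1-\delta/2$ by McShane's theorem, and apply Lemma~\ref{patch}. We obtain a $(1+\zeta)$-Lipschitz function $\tilde f_l$ with $|\tilde f_l-f_l|\le\xi$, and an open set $O_l$ containing the images, on which $\lip\tilde f_l\le1-\delta/2$. We may assume that $O_l$ lies within distance $\xi$ of $C_l$, and that $O=\bigcup_l O_l$ has diameter at most $\Delta=3(1+\eps)d(x,y)$. Note that $\ell(\sigma,M\setminus O)\le3\eps\, d(x,y)$.

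If $\beta$ is a curve with endpoints $a,b\in\overline{O_l}$, then (a) gives
\[(1-\zeta)d(a,b)\le|\tilde f_l(a)-\tilde f_l(b)|+6\xi\le(1+\zeta)\ell(\beta)-\tfrac\delta2\ell(\beta,O_l)+6\xi .\]
Hence $\frac\delta2\ell(\beta,O_l)\le e(\beta)+2\zeta\ell(\beta)+6\xi$. This is then true for every curve, as one sees by passing to the part between its first and last visits to $\overline{O_l}$. Any curve $\beta$ splits into at most $1+2\ell(\beta)/\rho$ pieces of length at most $\rho/2$, and each piece meets at most one $O_l$. Therefore
\[\tfrac\delta2\ell(\beta,O)\le e(\beta)+\theta\,\ell(\beta)+6\xi,\qquad\text{where }\theta=2\zeta+12\xi/\rho .\]
To see that $O$ is hidden it suffices to consider curves with endpoints in $\overline O$, and these satisfy $\ell(\beta)\le e(\beta)+\Delta$. Choose first $\zeta$ and then $\xi$ so that $\theta\le1$ and $\theta\Delta+6\xi\le2\eta$. Then $O$ is $(\delta/4,\eta)$-hidden.
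\end{proof}

\begin{corollary}\label{examples}
A closed convex subset of a Banach space is a detour space if it is not contained in a line. So is every complete connected Riemannian manifold of dimension at least two.
\end{corollary}

\begin{proof}
We use Proposition~\ref{criterion} with $p=1$ and $\eps<1$. In the convex case let $C_1$ be the segment $[x,y]$, let $v=(y-x)/\|y-x\|$, and let $f_1$ be a norm-one functional with $f_1(v)=1$. Take $z\in M$ outside the line through $x$ and $y$, and put $b=z-x-f_1(z-x)v$. Then $b\ne0$ and $f_1(b)=0$, so there are $t_+,t_->0$ with $\|v+t_+b\|=\|v-t_-b\|=1+\eps$. Keep a piece of length $\eps\|y-x\|/2$ at each end of the segment, and replace the rest by teeth whose sides have the directions $v+t_+b$ and $v-t_-b$. Small enough teeth lie in the triangle $xyz$ and within $\xi$ of $C_1$. Along them $f_1$ has derivative $1/(1+\eps)$, so (b) holds with $\delta=\eps/(1+\eps)$.

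In a manifold let $C_1$ be a minimising geodesic from $x$ to $y$, and let $f_1=d(x,\cdot)$. This function is smooth near the interior of the geodesic, along which its gradient is the velocity. Draw the Euclidean teeth for $\eps/2$ in Fermi coordinates. As the teeth shrink, the ratio of their Riemannian to their Euclidean length tends to $1$, and the derivative of $f_1$ along them tends uniformly to $1/(1+\eps/2)$. So (b) holds with $\delta=\eps/4$.
\end{proof}

\begin{remark}\label{trees}
Suppose that, for some $x\ne y$ and $\eps\in(0,1)$, all injective curves from $x$ to $y$ of length at most $(1+\eps)d(x,y)$ have excess zero. Then $M$ is not a detour space. Indeed, the curve $\sigma$ of Definition~\ref{def} would contain such a curve $\beta$, with $\ell(\beta,O)\ge(1-\eps)d(x,y)$, and this is impossible for small $\eta$. The remark applies to $\R$-trees and to finite metric graphs.
\end{remark}

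The last lemma of the section will let us work in countably many steps even when $M$ is not separable. A set of pairs $(x,y)$ of distinct points is \emph{$r$-sparse} if $d(x,y)\le r$ for each pair and $d(x,x')\ge10r$ for distinct pairs $(x,y)$, $(x',y')$. It is \emph{sparse} if it is $r$-sparse for some rational $r>0$.

\begin{lemma}\label{sparse}
If $M$ is a length space, there is a countable union $P$ of sparse sets such that $B_{\Free(M)}$ is the closed convex hull of $\{m_{xy}:(x,y)\in P\}$.
\end{lemma}

\begin{proof}
By induction on the density character $\mathfrak m$ of $M$, we find $P$ with the following property, which suffices by the Hahn--Banach theorem. If $f$ is Lipschitz, $V$ is open and $\sup_V\lip f>\lambda\ge0$, then $f(m_{xy})>\lambda$ for some $(x,y)\in P\cap V^2$. For separable $M$, take all pairs from a countable dense set.

Let $\mathfrak m$ be uncountable. By repeatedly adding approximate midpoints and taking closures, we get an increasing chain $(M_\alpha)_{\alpha<\mathfrak m}$ of closed length subspaces of smaller density, with dense union. We arrange that $M_0$ is a point and that $M_\alpha=\overline{\bigcup_{\beta<\alpha}M_\beta}$ at limit ordinals. Let $\bigcup_sP^\alpha_s$ work for $M_{\alpha+1}$, where $P_s^\alpha$ is $r_s^\alpha$-sparse and $r_s^\alpha$ is rational. For rational $r>0$ the set
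\[P_{s,r}=\bigcup_\alpha\{(x,y)\in P_s^\alpha: d(x,y)\le r\le r_s^\alpha,\ \dist(x,M_\alpha)\ge10r\}\]
is $r$-sparse. Let $P$ be the union of these sets.

Given $f$, $V$ and $\lambda$, consider the ordinals $\beta$ such that $\lip(f|_{M_\beta})>\lambda$ somewhere in $V\cap M_\beta$. Approximating a short pair of slope greater than $\lambda$ by points of the chain, we see that such ordinals exist and that the least one is a successor $\alpha+1$. There is then a curve $\gamma$ in $V\cap M_{\alpha+1}$ with $|f_\gamma'|>\lambda$ on a set of positive measure. By minimality, $|f_\gamma'|\le\lambda$ almost everywhere on $\gamma^{-1}(M_\alpha)$. So $\lip(f|_{M_{\alpha+1}})(z)>\lambda$ for some $z\in(V\cap M_{\alpha+1})\setminus M_\alpha$. The induction hypothesis, applied to a small ball around $z$, gives $(x,y)\in P_s^\alpha\cap V^2$ with $f(m_{xy})>\lambda$ and $\dist(x,M_\alpha)>10d(x,y)$. This pair belongs to $P$.
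\end{proof}

\section{Metric characterisation of the Daugavet property in the higher duals}\label{sec:daugavet}

We begin with a sufficient condition for the Daugavet property which is inherited by dual spaces.

\begin{proposition}\label{split}
Let $X$ be a Banach space. Suppose that for every $\eps>0$ there are $n\in\mathbb N$ and sets $\mathcal A\subset(B_X)^n$, $\mathcal B\subset(B_{X^*})^n$ such that:
\begin{enumerate}[(a)]
\item every point of $B_X$ is within $\eps$ of $\bar a$ for some $a\in\mathcal A$;
\item every point of $B_{X^*}$ is within $\eps$ of $\bar b$ for some $b\in\mathcal B$;
\item $\frac1n\sum_ib_i(a_i)\ge1-\eps$ for all $a\in\mathcal A$ and $b\in\mathcal B$.
\end{enumerate}
Then $X$ and all its iterated duals have the Daugavet property.
\end{proposition}

\begin{proof}
By Goldstine's theorem and weak$^*$ compactness, $X^*$ satisfies the same hypothesis, with $\mathcal B$ and the weak$^*$ closure of $\mathcal A$ in $(B_{X^{**}})^n$. So it is enough to treat $X$.

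Let $T=t\,f\otimes x$ with $t>0$, $f\in S_{X^*}$ and $x\in S_X$. Choose $a\in\mathcal A$ and $b\in\mathcal B$ with $f(\bar a)\ge1-2\eps$ and $\bar b(x)\ge1-\eps$. The mean of the numbers $f(a_i)+b_i(x)+b_i(a_i)$ is at least $3-4\eps$, so for some $i$ all three terms are at least $1-4\eps$. For $\eps<1/4$ we get
\[\|I+T\|\ge b_i(a_i+Ta_i)\ge1-4\eps+t(1-4\eps)^2.\qedhere\]
\end{proof}

We can now state our main theorem.

\begin{theorem}\label{main}
For a complete pointed metric space $M$ the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $M$ is a detour space.
\item All the iterated duals of $\Free(M)$ have the Daugavet property.
\item $\Free(M)^{**}=\Lip(M)^*$ has the Daugavet property.
\item The unit ball of $\Free(M)^{**}$ has no strongly exposed point.
\end{enumerate}
\end{theorem}

To prove (i)$\Rightarrow$(ii) we verify the hypothesis of Proposition~\ref{split}. As in \cite{ikw}, a function $g$ will be approximated by the mean of $n$ perturbations which are steep in different places. The difference is that these places must not depend on $g$, and they must carry almost every molecule. They will therefore be dense. To keep the mean close to $g$, we use a detour to shrink the old perturbations each time that we add new ones.

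Fix a detour space $M$ and $0<\eps<1/10$. Let $\delta$ correspond to $\eps^2$ in Definition~\ref{def}, and fix
\[\kappa=\eps\delta,\qquad R=2+3/\kappa,\qquad\text{an integer }n\ge(4R+6)/\kappa .\]
A \emph{system of weights} is an $n$-tuple of continuous functions $\tau_i\colon M\to[0,1]$ with $\bar\tau\le\eps$. Given $g\in B_{\Lip(M)}$, a continuous $\tau\colon M\to[0,1]$ and $c\geq0$, we say that $G$ is \emph{$(\tau,c)$-close to $g$} if
\[\lip\bigl(G-(1-\tau(z))g\bigr)(z)\le\tau(z)+c\qquad\text{for every }z\in M.\]
Here $\tau(z)$ is a constant when $\lip$ is computed. Replacing it by a number $t$ changes the left-hand side by at most $|t-\tau(z)|$. In particular
\begin{equation}\label{close}
\|G\|_L\le1+c\quad\text{and}\quad\lip(G-g)\le2\tau+c .
\end{equation}

In the next two lemmas we are given a system of weights $(\tau_i)$, a locally finite set $D\subset M$, numbers $\eps\le c<c'\le2\eps$, and points $x\ne y$. We rescale the metric so that $d(x,y)=1$, and we put $u=d(x,\cdot)$.

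\begin{lemma}\label{slack}
There are a curve $\sigma$ from $x$ to $y$ and an open set $U\subset B(x,1)\setminus D$, with $\ell(\sigma)\le1+3\eps^2$ and $\ell(\sigma,M\setminus U)\le6\eps^2$, which have the following property. If $G$ is $(\tau_i,c)$-close to some $g\in B_{\Lip(M)}$, then there is $G^*$ which is $(\tau_i,c')$-close to $g$, equals $G$ on $D$ and outside $B(x,1)$, and satisfies
\begin{equation}\label{gain}
\lip\bigl(G^*-(1-t)g\bigr)(z)\le t+c'-\kappa\quad\text{for }z\in U\text{ and }t\ge(1-\tfrac\delta2)\tau_i(z).
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=(c'-c)/5$ and take a curve $\gamma$ from $x$ to $y$ with $\ell(\gamma)\le1+\eps^2$. By compactness there is $r>0$ such that, for each $z$ on $\gamma$, the ball $B(z,3r)$ contains finitely many points of $D$ and every $\tau_i$ oscillates by at most $\omega$ on it. Choose points $x=x_0,\dots,x_p=y$ in order along $\gamma$ with $0<d(x_{l-1},x_l)\le r/4$. Let $u_l=\min\{1,\max_{j\le l}u(x_j)\}$ and
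\[S_l=(u_{l-1},u_l)\setminus u(D\cap B(x_l,r)),\qquad V_l=\{z:u(z)\in S_l,\ d(z,x_l)<r\}.\]
The $V_l$ are disjoint open subsets of $B(x,1)\setminus D$, possibly empty, and $\sum_l|S_l|=1$. On any curve from $x_{l-1}$ to $x_l$, the function $u$ takes all the values in $S_l$. Choose $0<\rho<r/6$ so that the sets $S_l'=\{s:\dist(s,\R\setminus S_l)>3\rho\}$ have total measure at least $1-\eps^2$. Put
\[V_l'=\{z:\dist(z,M\setminus V_l)>2\rho\},\qquad\eta=\omega\rho/2 .\]

Definition~\ref{def} gives, for each pair $(x_{l-1},x_l)$, a curve $\sigma_l\subset B(x_l,r/2)$ and a $(\delta,\eta)$-hidden set $O_l$. Let $\sigma$ be the concatenation of the $\sigma_l$, and let $U=\bigcup_l(O_l\cap V_l')$. Then $\ell(\sigma)\le(1+\eps^2)^2\le1+3\eps^2$. A point of $\sigma_l$ at which $u\in S_l'$ lies in $V_l'$, so $\ell(\sigma_l,V_l')\ge|S_l'|$. Hence
\[\ell(\sigma,U)\ge\sum_l\bigl(|S_l'|-\eps^2d(x_{l-1},x_l)\bigr)\ge1-3\eps^2,\]
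and so $\ell(\sigma,M\setminus U)\le6\eps^2$.

Now let $G$ and $g$ be given, write $\tau=\tau_i$, and fix $l$. The function $W=G-(1-\tau(x_l))g$ satisfies $\lip W\le L:=\tau(x_l)+c+2\omega\le2$ on $B(x_l,3r)$, so it is $L$-Lipschitz on $B(x_l,r)$. Let $d_l(a,b)$ be the infimum of $\ell(\beta)-\delta\ell(\beta,O_l)$ over the curves $\beta$ from $a$ to $b$. Since $O_l$ is hidden, $d-\eta\le d_l\le d$. Therefore
\[W_1=\inf_{a\in B(x_l,r)}\bigl(W(a)+L\,d_l(a,\cdot)\bigr)\]
is $L$-Lipschitz, $W-2\eta\le W_1\le W$ on $B(x_l,r)$, and $\lip W_1\le(1-\delta)L$ on $O_l$. With $w_l=\omega(\dist(\cdot,M\setminus V_l)-\rho)_+$, define
\[G^*=(1-\tau(x_l))g+\max\{W_1,W-w_l\}\quad\text{on }V_l,\]
and let $G^*=G$ outside $\bigcup_lV_l$.

Where $w_l=0$ the formula gives $G$. So $G^*=G$ near every point outside $\bigcup_lV_l$. For $z\in V_l$ we have
\[\lip\bigl(G^*-(1-\tau(z))g\bigr)(z)\le L+2\omega\le\tau(z)+c'.\]
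On $V_l'$ we have $w_l>2\eta$, so the maximum equals $W_1$. For $z\in O_l\cap V_l'$ the bound thus improves to
\[(1-\delta)L+\omega\le(1-\delta)(\tau(z)+c)+4\omega\le(1-\delta)\tau(z)+c'-\kappa .\]
This gives \eqref{gain}, because $(1-\delta)\tau(z)+|t-\tau(z)|\le t$ whenever $t\ge(1-\delta/2)\tau(z)$.
\end{proof}

\begin{lemma}\label{step}
There are a system of weights $(\tau_i')$, equal to $(\tau_i)$ outside $B(x,1)$, and elements $a_1,\dots,a_n\in(1+\eps)B_{\Free(M)}$, finitely supported in $B(x,1)$ and with $\|\bar a-m_{xy}\|\le4\eps$, which have the following property. If $g\in B_{\Lip(M)}$ and $G_i$ is $(\tau_i,c)$-close to $g$ for each $i$, then there are functions $G_i'$ which are $(\tau_i',c')$-close to $g$, equal $G_i$ on $D$ and outside $B(x,1)$, and satisfy
\[\frac1n\sum_iG_i'(a_i)\ge1-4\eps .\]
\end{lemma}

\begin{proof}
Take $\sigma$ and $U$ from Lemma~\ref{slack}, and let $h=1/(nm)$ for a large integer $m$. For $0\le q<nm$ let $t_q$ be the first time at which $u_\sigma=qh$, and let $t_{nm}=\ell(\sigma)$. Put $z_q=\sigma(t_q)$. Then $u(z_q)=qh$ and $t_q-t_{q-1}\ge h$. Call $q\in\{1,\dots,nm\}$ \emph{good} if
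\[t_q-t_{q-1}\le(1+\eps)h\quad\text{and}\quad B(z_q,(R+2)h)\subset U .\]
Since $\sum_q(t_q-t_{q-1}-h)\le3\eps^2$, the intervals $[t_{q-1},t_q]$ violating the first condition have total length at most $3\eps(1+\eps)$. Those violating only the second lie in $\{t:\dist(\sigma(t),M\setminus U)\le(R+4)h\}$. The measure of this set tends to $\ell(\sigma,M\setminus U)\le6\eps^2$ as $m\to\infty$. We fix $m$ so large that the intervals which are not good have total length at most $4\eps$. There are then at least $(1-4\eps)/h$ good indices.

Let $Q_i$ be the set of good $q$ with $q\equiv i\pmod n$, and put
\[a_i=n\sum_{q\in Q_i}(\delta_{z_q}-\delta_{z_{q-1}}).\]
Then $\|a_i\|\le nm(1+\eps)h=1+\eps$ and $\|\bar a-m_{xy}\|\le4\eps$.

Let $\chi=\min\{1,\dist(\cdot,M\setminus U)/h\}$, and define
\[\psi_i=\max_{q\in Q_i}\min\bigl\{1,(R+1-d(\cdot,z_q)/h)_+\bigr\},\qquad\tau_i'=\max\bigl\{(1-\tfrac\delta2\chi)\tau_i,\ \psi_i\bigr\},\]
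with $\psi_i=0$ if $Q_i$ is empty. Outside $U$ we have $\tau_i'=\tau_i$. Where all the $\psi_i$ vanish, $\tau'_i\le\tau_i$. If some $\psi_i(z)$ is positive, then $\chi(z)=1$. Moreover, at most $2R+3$ of the numbers $\psi_i(z)$ are positive, since $d(z,z_q)\ge|u(z)-qh|$. At such a point
\[\frac1n\sum_i\tau_i'(z)\le\Bigl(1-\frac\delta2\Bigr)\eps+\frac{2R+3}n\le\eps .\]
So $(\tau_i')$ is a system of weights.

Given $g$ and $G_i$, take $G_i^*$ from Lemma~\ref{slack}. The balls $B(z_q,Rh)$, $q\in Q_i$, lie in $U$ and are at positive distances from each other, because $n>2R$. On such a ball put
\[G_i'=\med(G_i^*-w_q,\ \varphi_q,\ G_i^*+w_q),\]
where $\varphi_q=G_i^*(z_q)+u-qh$ and $w_q=\kappa(Rh-d(\cdot,z_q))_+$. Elsewhere put $G_i'=G_i^*$.

By \eqref{gain} with $t=1$, we have $\lip G_i^*\le1+c'-\kappa$ on $U$. Hence $\lip G_i'\le1+c'$ on these balls, and $\tau_i'=1$ there. Near any other point $z$ we have $G_i'=G_i^*$. If $z\in U$ we use \eqref{gain} with $t=\tau_i'(z)$, and if $z\notin U$ then $\tau_i'(z)=\tau_i(z)$. In all cases we see that $G_i'$ is $(\tau_i',c')$-close to $g$.

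Finally, let $q\in Q_i$. At the point $z_{q-1}$,
\[|\varphi_q-G_i^*|\le h+(1+2\eps)(1+\eps)h\le3h=\kappa(R-2)h\le w_q .\]
So $G_i'=\varphi_q$ at $z_{q-1}$ as well as at $z_q$, and $G_i'(z_q)-G_i'(z_{q-1})=h$. Summing over the good indices gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(ii). Let $P=\bigcup_{s\ge1}P_s$ be given by Lemma~\ref{sparse}, with each $P_s$ sparse, and put $c_s=(2-2^{-s})\eps$. Start with $\tau_i^0=0$ and $D_0=\{0\}$. At stage $s$ apply Lemma~\ref{step} to every $(x,y)\in P_s$, with the data $(\tau_i^{s-1})$, $D_{s-1}$, $c_{s-1}$ and $c_s$. The balls $B(x,d(x,y))$ are uniformly separated and all the conditions are local, so the changes can be made simultaneously. We obtain a system of weights $(\tau_i^s)$ and an $n$-tuple $a^{s,x,y}$ for each pair. Adding the supports of these tuples to $D_{s-1}$ gives a locally finite set $D_s$. None of these objects depends on a function $g$.

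Now let $g\in B_{\Lip(M)}$. The function $G_i^0=g$ is $(\tau_i^0,c_0)$-close to $g$. Lemma~\ref{step} successively yields functions $G_i^s$ which are $(\tau_i^s,c_s)$-close to $g$ and equal $G_i^{s-1}$ on $D_{s-1}$. By \eqref{close} they have norm at most $1+2\eps$, and their mean is within $4\eps$ of $g$. Let $G=(G_i)$ be a pointwise cluster point of these $n$-tuples. Then $G_i=G_i^s$ on $D_s$, and so
\[\|G_i\|_L\le1+2\eps,\qquad\|\bar G-g\|_L\le4\eps,\qquad\frac1n\sum_iG_i(a_i^{s,x,y})\ge1-4\eps\]
for all $s$ and all $(x,y)\in P_s$. Let $\mathcal A$ be the convex hull of the tuples $a^{s,x,y}/(1+\eps)$. Let $\mathcal B$ be the set of the tuples $G/(1+2\eps)$ obtained as $g$ runs over $B_{\Lip(M)}$. These sets satisfy the conditions of Proposition~\ref{split} with $7\eps$ in place of $\eps$.

(ii)$\Rightarrow$(iii) is obvious, and (iii)$\Rightarrow$(iv) holds because all slices have diameter two.

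(iv)$\Rightarrow$(i). By Goldstine's theorem, a strongly exposed point of $B_{\Free(M)}$ is also strongly exposed in $B_{\Free(M)^{**}}$. Hence $M$ is a length space by Theorem~\ref{known}. Theorem~\ref{converse} below finishes the proof.
\end{proof}

\section{Extremal structure of the biduals}\label{sec:exposed}

In this section $M$ is a length space and $Y=\Lip(M)$. Our aim is the following result.

\begin{theorem}\label{converse}
If $B_{Y^*}$ has no strongly exposed point, then $M$ is a detour space.
\end{theorem}

Let $P$ be as in Lemma~\ref{sparse}. For each $(x,y)\in P$ and $j\in\mathbb N$ choose a curve from $x$ to $y$ of length at most $(1+1/j)d(x,y)$. Call the family of these curves $\Gamma$. By sparseness, $\Gamma=\bigcup_{s\geq1}\Gamma_s$, where the curves in each $\Gamma_s$ are uniformly separated from each other.

We first find one function which is steep along all of $\Gamma$. The zigzag argument is familiar from the study of typical Lipschitz maps; compare \cite{bt}.

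\begin{lemma}\label{steep}
Let $d'$ be a length metric on $M$ with $d/2\le d'\le d$, and let $0<r<1$. There is $k\in B_Y$, $1$-Lipschitz for $d'$, such that
\[\int|k_\gamma'|\ge(1-r)\,d'(x,y)\]
for every $\gamma\in\Gamma$, where $x$ and $y$ are the endpoints of $\gamma$.
\end{lemma}

\begin{proof}
Starting from $k_0=0$ and $D_0=\{0\}$, we construct functions $k_s$ and increasing locally finite sets $D_s$ such that:
\begin{itemize}
\item $k_s$ is $(1+(1-2^{-s})r/2)$-Lipschitz for $d'$, and $k_s=k_{s-1}$ on $D_{s-1}$;
\item every $\gamma\in\Gamma_s$ has a partition with vertices in $D_s$ along which the variation of $k_s$ exceeds $(1-r/2)d'(x,y)$.
\end{itemize}
A pointwise cluster point of $(k_s)$, divided by $1+r/2$, will then do.

The curves of $\Gamma_s$ are uniformly separated. So it is enough to treat one of them, changing $f=k_{s-1}$ only in a thin neighbourhood of it. Let $u=d'(x,\cdot)$, and let $T$ be the set of record times $t$ of $u$ with $\gamma(t)\notin D_{s-1}$. Only finitely many record times have been removed, so $\int_Tu_\gamma'\ge d'(x,y)$ by \eqref{record}. Let $\theta>0$. By Lemma~\ref{pieces} we can cover $T$, up to measure $\theta$, by disjoint compact sets $K_0,\dots,K_p\subset T$ with the following properties. On $K_0$ we have $|f_\gamma'|>u_\gamma'-\theta$. For $l\ge1$ and $t,t'\in K_l$ we have
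\[|f_\gamma(t)-f_\gamma(t')|\le|u_\gamma(t)-u_\gamma(t')|.\]
Thus, for $l\ge1$, there is a $1$-Lipschitz $\varphi_l\colon\R\to\R$ with $f=\varphi_l\circ u$ on $\gamma(K_l)$. Approximate $\varphi_l$ uniformly by a piecewise affine function $\tilde\varphi_l$ with slopes $\pm1$.

Apply Lemma~\ref{patch} in $(M,d')$ to the sets $\gamma(K_l)$, with $f_0=f$, $f_l=\tilde\varphi_l\circ u$, and $V$ a thin neighbourhood of $\gamma$ with $D_{s-1}$ removed. The resulting function $k_s$ satisfies $|(k_s\circ\gamma)'|\ge u_\gamma'-\theta$ almost everywhere on $\bigcup_lK_l$. Its variation along $\gamma$ is therefore at least $d'(x,y)-\theta-\theta\ell(\gamma)$. For small $\theta$ a partition as required exists, and we add its vertices to $D_{s-1}$.
\end{proof}

Fix $0<\lambda<1/2$. Consider the pairs $\alpha=(H,r)$, where $H\subset B_Y$ is finite and non-empty and $0<r<\lambda$. They form a directed set, with $H$ increasing and $r$ decreasing. Given $\phi\in B_{Y^*}$ and a curve $\gamma$, call a time $t$ \emph{$(\alpha,\phi)$-near} if there is a sign $\pm$ such that
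\[|h_\gamma'(t)\mp\phi(h)|<r\quad\text{for all }h\in H .\]
Otherwise call it \emph{$(\alpha,\phi)$-far}. This makes sense for almost every $t$.

\begin{proposition}\label{far}
Suppose that $B_{Y^*}$ has no strongly exposed point. Then there is $\alpha$ with the following property. For all $\phi\in B_{Y^*}$, $a\ne b$ and $\zeta\in(0,1)$, there is a curve from $a$ to $b$, of length at most $d(a,b)/(1-\lambda)$, whose $(\alpha,\phi)$-near times have measure at most $\zeta d(a,b)$.
\end{proposition}

\begin{proof}
Let $d_{\alpha,\phi}(a,b)$ be the infimum of $\ell(\gamma)-\lambda|\{\text{far times of }\gamma\}|$ over the curves from $a$ to $b$. This is a length metric between $(1-\lambda)d$ and $d$. If $k$ is $1$-Lipschitz for it then, on every curve,
\begin{equation}\label{discount}
|k_\gamma'|\le1-\lambda\quad\text{at almost every $(\alpha,\phi)$-far time.}
\end{equation}

\emph{Claim.} There is $\alpha=(H,r)$ such that $d_{\alpha,\phi}\le(1-r)d$ for all $\phi\in B_{Y^*}$.

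Suppose not. Then for each $\alpha=(H_\alpha,r_\alpha)$ there are $\phi_\alpha\in B_{Y^*}$ and $a\in M$ such that $d_{\alpha,\phi_\alpha}(a,\cdot)$ has Lipschitz constant greater than $1-r_\alpha$. By the choice of $P$ and $\Gamma$, some $\gamma_\alpha\in\Gamma$, with endpoints $x_\alpha$ and $y_\alpha$, satisfies
\begin{equation}\label{rigid}
d_{\alpha,\phi_\alpha}(x_\alpha,y_\alpha)>(1-r_\alpha)\ell(\gamma_\alpha).
\end{equation}
In particular, its $(\alpha,\phi_\alpha)$-far times have measure at most $r_\alpha\ell(\gamma_\alpha)/\lambda$. Let $\psi$ be the weak$^*$ limit of $(\phi_\alpha)$ along an ultrafilter $\mathcal U$ refining the order filter. We show that $\psi$ is strongly exposed.

Fix $\beta=(H,r)$, and let $k$ be given by Lemma~\ref{steep} for $d'=d_{\beta,\psi}$ and $r$. For all $\alpha$ in some member of $\mathcal U$ we have $H\cup\{k\}\subset H_\alpha$, $r_\alpha<r/2$, and $|\phi_\alpha-\psi|<r/2$ on $H$. For these $\alpha$, every $(\alpha,\phi_\alpha)$-near time is $(\beta,\psi)$-near, and so $d_{\beta,\psi}\ge d_{\alpha,\phi_\alpha}$. Using \eqref{rigid}, and $k\in H_\alpha$, we get
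\[(1-r)(1-r_\alpha)\le\frac1{\ell(\gamma_\alpha)}\int|k_{\gamma_\alpha}'|\le|\phi_\alpha(k)|+r_\alpha+\frac{r_\alpha}\lambda .\]
Hence $|\psi(k)|\ge1-r$. Changing the sign of $k$ if needed, we have found $k\in B_Y$ which is $1$-Lipschitz for $d_{\beta,\psi}$ and satisfies $\psi(k)\ge1-r$.

Call this function $k_0$. Repeat the argument with $\beta'=(H\cup\{k_0\},r)$ to get a function $k_1$, and put $f^\beta=(k_0+k_1)/2$. Then $\psi(f^\beta)\ge1-r$. Consider any curve $\gamma$. At almost every $(\beta',\psi)$-far time, \eqref{discount} gives $(f^\beta)_\gamma'\le1-\lambda/2$. The same holds at the times which are near to $-\psi$, since there $(k_0)_\gamma'<-1+2r$. At the remaining times $|h_\gamma'-\psi(h)|<r$ for $h\in H$. So, almost everywhere,
\[|h_\gamma'-\psi(h)|\le r+\frac4\lambda\bigl(1-(f^\beta)_\gamma'\bigr)\qquad(h\in H).\]
Integrating along curves of small excess, we obtain
\[|\phi(h)-\psi(h)|\le r+\frac4\lambda\bigl(1-\phi(f^\beta)\bigr)\qquad(h\in H)\]
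whenever $\phi$ is a molecule. By convexity and weak$^*$ density this holds for all $\phi\in B_{Y^*}$. A weak$^*$ cluster point $F\in B_{Y^{**}}$ of $(f^\beta)$ now satisfies $F(\psi)=1$ and
\[\|\phi-\psi\|\le\frac4\lambda(1-F(\phi))\qquad(\phi\in B_{Y^*}).\]
So $F$ strongly exposes $\psi$. This contradiction proves the Claim.

Take $\alpha=(H,r)$ from the Claim, and let $\phi$, $a$, $b$, $\zeta$ be given. Choose a curve $\sigma$ from $a$ to $b$ whose near and far times, of measures $\nu$ and $\mu$, satisfy
\[\nu+(1-\lambda)\mu\le d_{\alpha,\phi}(a,b)+\zeta r\,d(a,b).\]
The right-hand side is at most $d(a,b)$, so $\ell(\sigma)\le d(a,b)/(1-\lambda)$. The function $d_{\alpha,\phi}(a,\cdot)$ is $(1-r)$-Lipschitz and satisfies \eqref{discount}. Hence $d_{\alpha,\phi}(a,b)\le(1-r)\nu+(1-\lambda)\mu$, and it follows that $\nu\le\zeta d(a,b)$.
\end{proof}

It remains to turn the far times into a loss of slope for a suitable function. We do so by rewarding curves along which $H$ moves fast. This is in the spirit of the maximisation of directional derivatives in \cite{pre}.

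\begin{proof}[Proof of Theorem~\ref{converse}]
Let $0<\eps<1/10$, and take $\alpha=(H,r)$ from Proposition~\ref{far} with $\lambda=\eps$. Let $N$ be the cardinality of $H$. Regard $H$ as a $\sqrt N$-Lipschitz map from $M$ to the Euclidean space $\R^N$. Put $\theta=\eps/N$ and $\delta=\theta r^2/2$. We check the conditions of Proposition~\ref{criterion}, with $6\eps$ in place of $\eps$.

Fix $x\ne y$, rescale so that $d(x,y)=1$, and let $\zeta\in(0,1)$. For a curve $\beta$ put $J(\beta)=\int(1-\theta|H_\beta'|^2)$, so that $(1-\eps)\ell(\beta)\le J(\beta)\le\ell(\beta)$. Let $k(z)$ be the infimum of $J$ over the curves from $x$ to $z$. Then $k$ is $1$-Lipschitz, and on every curve
\[E_\beta:=1-\theta|H_\beta'|^2-k_\beta'\ge0\quad\text{almost everywhere.}\]
For $\phi\in B_{Y^*}$ put $v=(\phi(h))_{h\in H}$ and
\[f^\phi=\frac{k+2\theta\langle v,H\rangle}{1+\theta|v|^2}.\]
Expanding the square shows that
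\begin{equation}\label{square}
(f^\phi)_\beta'=1-\frac{E_\beta+\theta|H_\beta'-v|^2}{1+\theta|v|^2}.
\end{equation}
Apply this to $\beta$ and to the reversed curve. We see that $f^\phi$ is $1$-Lipschitz, and that $|(f^\phi)_\beta'|\le1-\delta$ at almost every $(\alpha,\phi)$-far time.

Choose a curve $\gamma$ from $x$ to $y$ with $J(\gamma)\le k(y)+\eps\zeta/2$. Then $\ell(\gamma)\le1+2\eps$ and $\int E_\gamma\le\eps\zeta/2$. By \eqref{record} and Markov's inequality, the record times of $d(x,\cdot)$ at which $E_\gamma\le\zeta/2$ form a set $T$ with $|T|\ge1-\eps$. Apply Lemma~\ref{pieces} to $T$ and $F=(k,H)$, with tolerance $\min\{\eps,\zeta/4\}$. We get disjoint compact sets $K_l\subset T$, of total measure at least $1-2\eps$, and points $t_l\in K_l$.

Let $\phi_l\in B_{Y^*}$ be a weak$^*$ cluster point of $(\delta_{\gamma(t)}-\delta_{\gamma(t_l)})/(t-t_l)$ as $t\to t_l$. Then $(\phi_l(h))_{h\in H}=H_\gamma'(t_l)$. Put $f_l=f^{\phi_l}$ and $C_l=\gamma(K_l)$. The sets $C_l$ are disjoint, and $(f_l\circ\gamma)'(t_l)\ge1-\zeta/2$ by \eqref{square}. Since $f_l$ is the composition of $F$ with a linear form of norm at most $2$,
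\[f_l(\gamma(t))-f_l(\gamma(s))\ge(1-\zeta)(t-s)\quad\text{for }s<t\text{ in }K_l .\]
This gives (a).

For (b), let $\xi>0$. Cut $[0,\ell(\gamma)]$ into intervals shorter than $\xi/3$, each of which meets at most one $K_l$. If an interval meets $K_l$, replace the corresponding piece of $\gamma$ by a curve with the same endpoints given by Proposition~\ref{far} for $\phi_l$, with $\eps$ as the bound on the proportion of near times. (If the endpoints coincide, delete the piece.) The new piece stays within $\xi$ of $C_l$, and at almost all of its far times the derivative of $f_l$ has modulus at most $1-\delta$. The resulting curve has length at most $(1+2\eps)/(1-\eps)\le1+4\eps$. The pieces that were not replaced have total length at most $4\eps$, and the near times of the new pieces have measure at most $2\eps$. So (b) holds.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

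Theorems~\ref{known} and~\ref{main} together decide, for every $M$, which duals of $\Free(M)$ have the Daugavet property.

\begin{corollary}
Among the spaces $\Free(M),\Free(M)^*,\Free(M)^{**},\dots$, the Daugavet property is enjoyed by:
\begin{enumerate}[(a)]
\item none of them, if $M$ is not a length space;
\item exactly the first two, if $M$ is a length space but not a detour space;
\item all of them, if $M$ is a detour space.
\end{enumerate}
\end{corollary}

Corollary~\ref{examples} and Remark~\ref{trees} give the following for convex sets.

\begin{corollary}
Let $M$ be a closed convex subset of a Banach space. Then $\Lip(M)^*$ has the Daugavet property if and only if $M$ is not contained in a line. In particular, all the iterated duals of the separable space $\Free([0,1]^2)$ have the Daugavet property.
\end{corollary}

By \cite[Theorem~3.1]{gk}, a separable Banach space $E$ is linearly isometric to a $1$-complemented subspace of $\Free(E)$. Applying this to $E\oplus_2\R^2$ gives one more consequence.

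\begin{corollary}
Every separable Banach space is isometric to a $1$-complemented subspace of a separable space all of whose iterated duals have the Daugavet property.
\end{corollary}

We do not know whether the implication (iii)$\Rightarrow$(ii) of Theorem~\ref{main} is special to free spaces.

\begin{question}
If $X^{**}$ has the Daugavet property, must $X^{***}$ have it?
\end{question}

Our proof of Lemma~\ref{slack} uses the order of $\R$. The result of \cite{mr} suggests that this might be avoided.

\begin{question}
If $M$ is a detour space and $X$ is a non-zero Banach space, do all the iterated duals of $\Free(M)\widehat\otimes_\pi X$ have the Daugavet property?
\end{question}

\end{document}
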